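# Reverse time migration is a partial inverse: a proof without Fourier integral operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Op 't Root, Stolk and de Hoop proved that single-source Born scattering, followed by reverse time migration with their imaging condition, is a pseudodifferential operator of order zero. Its principal symbol is the acquisition cutoff transported along rays. We give a short proof of this theorem in full. In the retarded time of the incident wave, the wave equation is of first order: scattering prescribes an initial value, and the imaging condition reads it off. The proof uses no Fourier integral operators, no stationary phase and no Jacobians.

## 1. The theorem

Let $c>0$ be smooth on $\mathbb R^n$, $n\ge1$, with the metric $c^{-2}dx^2$ complete, so that waves and rays exist for all time. Put
$$\Box=c^{-2}\partial_t^2-\Delta,\qquad p=|\xi|^2-c^{-2}\omega^2 .$$
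A nonzero covector $(x,t;\xi,\omega)$ is *null* if $p=0$. A *ray* is a null bicharacteristic, parametrized by $t$. It projects to a unit speed geodesic with $dx/dt=-c^2\xi/\omega$. We write $\hat u=\int e^{-i\omega t}u\,dt$.

The *surface* is $S_1=\{(x,t):x_n=0\}$, and the source $x_*$ lies in $\{x_n=0\}$. Rays passing over $(x_*,0)$ are *direct*. Let $g$ be the causal solution of $\Box g=\delta(x-x_*)\delta(t)$. As in [1], $g$ is considered for bounded times, so we cut it off smoothly at a late time.

Let $T(x)$ be the geodesic distance from $x_*$. The imaging region is a bounded open set $X\subset\{x_n>0\}$. The *front* is $S_0=\{(x,T(x)):x\in X\}$, which we identify with $X$. We write $\gamma_0,\gamma_1$ for restriction to $S_0,S_1$, and
$$\gamma_0^*f=f\,\delta(t-T(x)),\qquad \gamma_1^*f=f\,\delta(x_n).$$

The hypotheses are those of [1].

**(H1) No source multipathing.** On $X$ the function $T$ is smooth, so $|\nabla T|=1/c$, and $g$ has the single-phase form of geometrical optics [2]:
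$$\hat g(x,\omega)=A(x,\omega)e^{-i\omega T(x)} .$$
Here $A$ is a symbol of order $m=(n-3)/2$ with nonvanishing leading term $A_{\rm s}(x)(i\omega)^m$.

**(H2) No return.** A ray that enters $x_n<0$ does not return to $x_n\ge0$.

**(H3) Direct and grazing rays are muted.** The data are processed by a pseudodifferential operator $F$ of order 1 on $S_1$ with compactly supported kernel. Where $c|\xi'|<|\omega|$, its principal symbol is
$$-2i\omega c^{-1}\sqrt{1-c^2|\xi'|^2/\omega^2}\;\Psi(x',t,\xi',\omega),\qquad \Psi\in S^0. \tag{1}$$
Outside a closed cone $\mathcal C\subset T^*S_1\setminus0$ with compact base, $F$ is smoothing and $\Psi=0$. Let $\Gamma$ be the set of null covectors over $S_1$ whose restriction to $S_1$ lies in $\mathcal C$. The ray through any point of $\Gamma$ is transversal to $S_1$ there, and is not direct.

For a reflectivity $r\in\mathcal E'(X)$, the scattered field $u$ and the back-propagated field $u_{\rm r}$ are defined by
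$$\Box u=2c^{-2}r\,\partial_t^2g,\qquad u=0\ \text{ for }t<0, \tag{2}$$
$$\Box u_{\rm r}=\gamma_1^*F\gamma_1u,\qquad u_{\rm r}=0\ \text{ for large }t. \tag{3}$$
In [1], the field $g$ in (2) is replaced by its leading term. We cover both versions. In (2), $g$ may be any causal distribution that, up to a smooth function, has the form (H1) with an amplitude $\tilde A\in A+S^{m-1}$.

Let $\Omega(\omega)$ be smooth, zero near $0$ and one for large $|\omega|$, with $A\neq0$ on $X\times\operatorname{supp}\Omega$. The image is
$$Rr(x)=\frac1{2\pi}\int\frac{\Omega(\omega)}{i\omega|\hat g|^2}\Big(\overline{\hat g}\,\hat u_{\rm r}-\frac{c^2}{\omega^2}\nabla\overline{\hat g}\cdot\nabla\hat u_{\rm r}\Big)\,d\omega . \tag{4}$$

If $(x,\zeta)\in T^*X$ and $\nabla T\cdot\zeta\ne0$, the *scattered ray* of $(x,\zeta)$ is the ray through
$$(x,T(x);\ \zeta-\omega\nabla T,\ \omega),\qquad \omega=\lambda(x,\zeta):=\frac{|\zeta|^2}{2\nabla T\cdot\zeta}. \tag{5}$$
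By (H2), it has at most one later transversal crossing of $S_1$. Let $\psi(x,\zeta)$ be the value of $\Psi$ at that crossing. Put $\psi=0$ if there is no such crossing, or if $\nabla T\cdot\zeta=0$.

**Theorem** ([1, Theorems 4 and 5]). *Under (H1)–(H3), $R$ is a pseudodifferential operator of order zero on $X$ with principal symbol $\psi$. The same holds for the excitation time image*
$$\widetilde Rr=\gamma_0\,A_{\rm s}^{-1}\partial_t^{-(n+1)/2}(\partial_t+c^2\nabla T\cdot\nabla)u_{\rm r},$$
*where the multiplier $(i\omega)^{-(n+1)/2}$ is cut off near $\omega=0$.*

To compare with [1], put $\mathbf n_{\rm s}=c\nabla T$. For $\zeta\cdot\mathbf n_{\rm s}<0$, formula (5) says that $\omega=-c|\xi|$ and $\zeta=\xi-|\xi|\mathbf n_{\rm s}$. On this half-space, $\psi$ is therefore the function $p_{\rm a}(T(x);x,\xi(\zeta))$ of [1]. The cutoffs in [1] treat the two signs of the frequency symmetrically, so that $\psi$ is even in $\zeta$. This gives the formula stated there:
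$$\psi(x,\zeta)=p_{\rm a}(T(x);x,\xi(\zeta))+p_{\rm a}(T(x);x,\xi(-\zeta)).$$

### Earlier work

Microlocal inversion of Born scattering goes back to Beylkin [2], Rakesh [3], and Nolan and Symes [4]. The theorem above is due to Op 't Root, Stolk and de Hoop [1]. It was extended to elastic waves in [5] and developed into a wave packet algorithm in [6]. The simplest earlier proof I know is the original one, which has four parts.

1. A WKB parametrix is constructed, with its ray Jacobian, and the equation is decoupled into half-waves.
2. Scattering is written as an oscillatory integral and shown to be a Fourier integral operator of graph type.
3. Back-propagation is evaluated by stationary phase in $2n$ variables for short times, and extended by Egorov's theorem.
4. The operators are composed, a change of phase variables produces a Jacobian that cancels a factor of the amplitude, and the two half-waves are recombined.

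### What is new

The proof is new, and it needs none of these constructions. With $s=t-T(x)$, the wave operator becomes $L\partial_s-\Delta$, where $L$ is the transport operator of the incident wave. A source $q(x)\delta(s)$ therefore launches the wave with initial value $L^{-1}q$. Back-propagation returns the same wave, multiplied by the cutoff. The imaging condition applies $L$ and divides by the source amplitude. The amplitude of the propagating wave is never computed, and caustics of the scattered field play no role.

The ingredients are classical.

- The description of a scattered wave by data on the incident front is standard in time domain scattering; see [8].
- Green's formula at the surface underlies Schneider's migration [9]. Symes [10] gives a formal treatment of surface sources by jump relations and time reversal, following [11].
- Lemmas 1 and 2 are the usual division and Egorov arguments (compare [7, §23.2] and [12]). We prove them below.
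- The ray geometry in Lemma 3 is that of [1].

No result of [1] is used.

## 2. Tools

We write $v\equiv v'$ on an open set if $v-v'$ is smooth there. We write $v\sim v'$ on a set of covectors if that set misses $\operatorname{WF}(v-v')$. For operators, $B\sim B'$ near a set means that $B-B'$ has order $-\infty$ in a conic neighborhood of it. Auxiliary pseudodifferential operators are properly supported, and $\theta$ is the Heaviside function.

We use three textbook facts from [7].

**(T1) Calculus** (§§8.2, 18.1). We use the pseudodifferential calculus and the wave front set rules for a hypersurface $\{s=0\}$. The restriction $\gamma v$ and the product $\theta(s)v$ exist if $\operatorname{WF}(v)$ contains no conormal. Then $\operatorname{WF}(\gamma v)$ consists of restrictions of covectors in $\operatorname{WF}(v)$. A covector in $\operatorname{WF}(\gamma^*f)$ lies over $s=0$, and is either conormal or restricts to a point of $\operatorname{WF}(f)$.

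In coordinates $(y,s)$ with dual variables $(\eta,\sigma)$, an operator $b(y,s,D_y)$ is called *tangential*. Microlocally where $\eta\neq0$, it is a pseudodifferential operator obeying the usual calculus (Theorem 18.1.35). It commutes with $\gamma$ and $\gamma^*$, and we keep the same letter for its value at $s=0$.

**(T2) Propagation of singularities** (§23.2, Theorem 26.1.1). The set $\operatorname{WF}(v)\setminus\operatorname{WF}(\Box v)$ is null. If $\Box v\sim\Box v'$ on a segment of a ray, and $v\sim v'$ at one of its points, then $v\sim v'$ on the whole segment.

**(T3) First order Cauchy problem** (§23.1). Let $\Lambda$ be a pseudodifferential operator of order 1 in $x$, with compactly supported kernel and real homogeneous principal symbol $\lambda$. For $f\in\mathcal E'$, the problem $\partial_sw=i\Lambda w$, $w|_{s=0}=f$ has a solution $w\in C^\infty(\mathbb R_s;\mathcal D')$. Its wave front set lies on the null bicharacteristics of $\sigma-\lambda$ issuing from $\operatorname{WF}(f)$ at $s=0$.

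**Lemma 1 (division).** *Suppose a ray crosses $\{s=0\}$ transversally at the covector $\rho$. For a pseudodifferential operator $B$ of order $k$, there are tangential operators $B^\flat,B^\sharp$ of order $k$ and pseudodifferential operators $C,C'$ with*
$$B\sim B^\flat+C\,\Box,\qquad B\sim B^\sharp+\Box\,C'\qquad\text{near }\rho .$$
*The principal symbols of $B$, $B^\flat$ and $B^\sharp$ agree at null covectors near $\rho$.*

*Proof.* Transversality means $\partial_\sigma p(\rho)\ne0$. By Euler's identity, $\eta\neq0$ at $\rho$. The null covectors near $\rho$ form a graph $\sigma=\mu(y,s,\eta)$. On a fixed conic neighborhood of $\rho$, Taylor's formula writes any $b\in S^k$ as
$$b=b|_{\sigma=\mu}+a\,p,\qquad a\in S^{k-2}.$$
Quantizing gives either identity up to an error of order $k-1$. Repeat with the error and sum asymptotically. ∎

**Lemma 2 (transport).** *Let $\beta$ be a compact segment of a ray that meets $S_1$ transversally at $\rho_1$. Let $P$ be a pseudodifferential operator of order 0 on $S_1$. There are pseudodifferential operators $Q,Q'$ of order 0 on $\mathbb R^{n+1}$ with*
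$$\Box Q\sim Q\Box\ \text{ near }\beta,\qquad Q\sim P+x_nQ'\ \text{ near }\rho_1 .$$
*The principal symbol of $Q$ is constant along rays near $\beta$.*

*Proof.* Seek the left symbol of $Q$ as an asymptotic sum of terms $q_k\in S^{-k}$. The first condition amounts to
$$\{p,q_0\}=0,\qquad \{p,q_k\}=e_k\quad(k\geq1),$$
where $e_k\in S^{1-k}$ is determined by $q_0,\dots,q_{k-1}$. These are ordinary differential equations along the Hamilton flow of $p$.

Since $t$ is strictly monotone on $\beta$, a small conic piece of $\{x_n=0\}$ around $\rho_1$ flows out injectively to a conic neighborhood of $\beta$. Solve the equations there. On the initial piece, take $q_0$ equal to the full symbol of $P$ and $q_k=0$ for $k\ge1$. These initial values give the second condition. Finally, sum and cut off away from $\beta$. ∎

## 3. Retarded time

On $X\times\mathbb R$ use the coordinates $x$ and $s=t-T(x)$. The dual variables are $\zeta=\xi+\omega\nabla T$ and $\omega$, and $S_0=\{s=0\}$. The gradient becomes $\nabla-\nabla T\,\partial_s$. Since $|\nabla T|=1/c$, the terms in $\partial_s^2$ cancel:
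$$\Box=L\,\partial_s-\Delta,\qquad L=2\nabla T\cdot\nabla+\Delta T,\qquad p=|\zeta|^2-2\omega\,\nabla T\cdot\zeta . \tag{6}$$
Put
$$\ell=2i\,\nabla T\cdot\zeta,\qquad j=-2c^{-2}\omega^2A .$$
Thus $\ell$ is the principal symbol of $L$.

**The source.** The right side of (2) is $\tilde\jmath(x,D_s)\gamma_0^*r$, where $\tilde\jmath=-2c^{-2}\omega^2\tilde A$, plus a smooth multiple of $r(x)$. The latter is singular only where $\omega=0$, hence at no null covector.

**The image.** Let $U(x,s)=u_{\rm r}(x,s+T(x))$, so that $\hat u_{\rm r}=e^{-i\omega T}\hat U$. Substitute this and (H1) into (4). The term $\overline{\hat g}\hat u_{\rm r}$ cancels, again because $|\nabla T|=1/c$, and the integrand becomes
$$\frac{\Omega}{j}\Big[\,2\nabla T\cdot\nabla+2\,\frac{\nabla\bar A}{\bar A}\cdot\Big(\frac{\nabla}{i\omega}-\nabla T\Big)\Big]\hat U .$$
Hence $Rr=\gamma_0\,h(x,D_x,D_s)U$, where $h$ has leading part $\ell/j$. The operator $\partial_t+c^2\nabla T\cdot\nabla$ becomes $c^2\nabla T\cdot\nabla$ in the new coordinates. So $\widetilde R$ has the same form and the same leading part, and everything below applies to it too.

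The functions $\tilde\jmath$ and $h$ are symbols in $(\zeta,\omega)$ on every cone $|\zeta|\le C|\omega|$. Null covectors satisfy $|\zeta|\le2|\omega|/c$. Cutting off outside a conic neighborhood of the null covectors therefore gives pseudodifferential operators $J$ and $H$. Their principal symbols at null covectors are $j$ and $\ell/j$, and
$$\Box u\sim J\gamma_0^*r\ \text{ at all null covectors},\qquad Rr\equiv\gamma_0Hu_{\rm r}. \tag{7}$$
For the second relation, note that $\Box u_{\rm r}=0$ over $X$, so $\operatorname{WF}(u_{\rm r})$ is null there. Lemma 3 will show that the restriction exists.

In taking $H$ properly supported we have discarded the contribution of distant times, and we check that it is smooth. At early times $u_{\rm r}$ is a free wave with compactly supported Cauchy data. By ellipticity of $c^2\Delta$, it then equals $\partial_t^{2k}v_1+v_2$ for some $k$ and free waves $v_1,v_2$ of finite energy. Conservation of energy shows that $u_{\rm r}$ is tempered in $t$. The equation $c^2\Delta u_{\rm r}=\partial_t^2u_{\rm r}$ and elliptic regularity now give $U\in C^\infty(X;\mathcal S'(\mathbb R))$. The kernel of $h(x,D)$ is local in $x$, and smooth and rapidly decreasing in $s-s'$ away from $0$. So the discarded term is smooth.

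## 4. Rays

By (6), a null covector over $S_0$ is of one of two kinds.

- If $\zeta=0$, it is conormal to $S_0$. Its ray has velocity $c^2\nabla T$, which is that of the minimizing geodesic from $x_*$, so the ray is direct.
- If $\zeta\ne0$, it is the covector (5).

Together with (7), (T1) and (T2), this gives:

$$\text{a null covector in }\operatorname{WF}(u)\text{ lies on a direct ray, or on the forward half of a scattered ray of }\operatorname{WF}(r). \tag{8}$$

Let $\mathcal V\subset T^*X\setminus0$ be the set of covectors whose scattered ray later meets $\Gamma$. Then $\psi=0$ outside $\mathcal V$.

**Lemma 3.**

(a) *A scattered ray meets $S_0$ only once. It crosses transversally, with $s$ increasing.*

(b) *The set $\mathcal V$ is closed in $T^*X\setminus0$.*

(c) *Over $X$, the set $\operatorname{WF}(u_{\rm r})$ lies on scattered rays of $\operatorname{WF}(r)\cap\mathcal V$. Hence $Rr$ is well defined, and $\operatorname{WF}(Rr)\subset\operatorname{WF}(r)\cap\mathcal V$.*

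*Proof.* (a) By the triangle inequality, $t-T(x(t))$ is nondecreasing along every ray. At the covector (5) it vanishes, and its derivative is nonzero because $\partial_\omega p=-2\nabla T\cdot\zeta\neq0$. So it vanishes nowhere else.

(b) The cone $\Gamma$ has compact base, so its backward flow-out is closed. By (H3), this flow-out contains no conormal of $S_0$. Its restriction to $S_0$, which is $\mathcal V$, is therefore closed.

(c) Take a covector in $\operatorname{WF}(u_{\rm r})$ over $X$. By (3), (T1) and (T2), its ray later meets a point $\rho\in\Gamma$ that has the same restriction to $S_1$ as some $\rho'\in\operatorname{WF}(u)\cap\Gamma$. By (8) and (H3), $\rho'$ lies on the forward half of a scattered ray of $\operatorname{WF}(r)\cap\mathcal V$.

Both rays come from $x_n>0$, so by (H2) both cross $S_1$ with $x_n$ decreasing. The restriction and the direction of crossing determine a null covector. Hence $\rho=\rho'$. The last assertion follows from (a), (7) and (T1). ∎

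## 5. Proof of the theorem

It suffices to prove the following local statement.

> Each $\nu_0=(x_0,\zeta_0)\in T^*X\setminus0$ has a conic neighborhood $V$ and a pseudodifferential operator $R_0$ of order 0, with principal symbol $\psi$ on $V$, such that $Rr\equiv R_0r$ whenever $r$ is supported near $x_0$ and $\operatorname{WF}(r)\subset V$.

Indeed, take a finite microlocal partition of unity over a compact set $K\subset X$. It gives a pseudodifferential operator $R'$, with principal symbol $\psi$ over $K$, such that $R-R'$ maps distributions supported in $K$ to $C^\infty(X)$.

The operator $R$ is continuous from each Sobolev space $H^k_K$ to $\mathcal D'(X)$, because at both restrictions the wave front sets stay in fixed closed cones without conormals. By the closed graph theorem, $R-R':H^k_K\to C^\infty(X)$ is continuous for every $k$. So its kernel is smooth over the interior of $K$.

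If $\nu_0\notin\mathcal V$, the local statement holds with $R_0=0$, by Lemma 3(b) and (c). Now let $\nu_0\in\mathcal V$. Let $\beta$ be the segment of its scattered ray from the covector $\rho_0$ over $S_0$ to the covector $\rho_1\in\Gamma$.

### The operators

Let $L^{-1}$ be a microlocal parametrix of $L$ at $\nu_0$. Choose it with compactly supported kernel, and with principal symbol $1/\ell$ times a real homogeneous cutoff. By Lemma 1, write
$$J\sim J^\sharp+\Box C_0\quad\text{near }\rho_0, \tag{9}$$
$$\partial_{x_n}\sim B^\flat+C\,\Box,\qquad \partial_{x_n}\sim B^\sharp+\Box C_1\quad\text{near }\rho_1. \tag{10}$$

Put $N=-(B^\flat+B^\sharp)$ on $S_1$. Its principal symbol is $-2i\xi_n$, evaluated at the null covector near $\rho_1$. There $dx_n/dt=-c^2\xi_n/\omega<0$, so
$$\xi_n=\omega c^{-1}\sqrt{1-c^2|\xi'|^2/\omega^2}\ne0 .$$
Thus $N$ has a microlocal parametrix $N^{-1}$. By (1), $N^{-1}F$ has principal symbol $\Psi$ near the restriction of $\rho_1$.

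Let $Q$ be given by Lemma 2 with $P=N^{-1}F$. For $(x,\zeta)$ near $\nu_0$, the principal symbol of $Q$ at the covector (5) is $\psi(x,\zeta)$. By Lemma 1 once more,
$$HQ\sim G+C_2\Box\quad\text{near }\rho_0, \tag{11}$$
with $G$ tangential. Define
$$R_0=G\,L^{-1}J^\sharp .$$
This operator has order 0. With $j$ evaluated at $\omega=\lambda(x,\zeta)$, its principal symbol near $\nu_0$ is
$$\frac{\ell}{j}\,\psi\cdot\frac1\ell\cdot j=\psi .$$

All these operators depend only on $\nu_0$. Next choose small space-time neighborhoods $O_0,O_1$ of the base points of $\rho_0,\rho_1$. Then choose $V$ so small that each of its scattered rays

- passes through $O_i$ in a single segment, on which it crosses $S_i$ transversally, for $i=0,1$;
- stays, over $O_0$, over $O_1$ and in between, in the conic neighborhoods where the corresponding relations above hold.

Let $r$ be as in the local statement, and let $W$ be the union of the scattered rays of $\operatorname{WF}(r)$. We show that $Rr\equiv R_0r$ by following $W$ from the front to the surface and back.

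### Step 1. Scattering prescribes an initial value

By (T3), solve
$$\partial_sw=L^{-1}\Delta w,\qquad \gamma_0w=L^{-1}J^\sharp r .$$
Near $\nu_0$, the operator $-iL^{-1}\Delta$ has principal symbol $\lambda$, and $p=-2(\nabla T\cdot\zeta)(\omega-\lambda)$. So the bicharacteristics in (T3) are rays, and $\operatorname{WF}(w)\subset W$ over $O_0$. By (6),
$$\Box w=(LL^{-1}-I)\Delta w\equiv0\quad\text{on }O_0 .$$

Formula (6) also gives the jump relation
$$\Box(\theta(s)w)=\theta(s)\Box w+\gamma_0^*L\gamma_0w .$$
On $O_0$, the first term on the right is singular only at conormals of $S_0$, which are not in $W$. With (9) and (7) we obtain
$$\Box\big(\theta(s)w+C_0\gamma_0^*r\big)\sim\gamma_0^*J^\sharp r+\Box C_0\gamma_0^*r\sim J\gamma_0^*r\sim\Box u\quad\text{on }W\text{ over }O_0 .$$

The term $C_0\gamma_0^*r$ is smooth off $S_0$, so the expression in parentheses is smooth for $s<0$. Also $u\sim0$ on $W$ before the front, by causality, Lemma 3(a) and (T2). By (T2), the two distributions agree microlocally on $W$ over $O_0$. In particular,
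$$u\sim w\quad\text{on }W\text{ over }O_0\cap\{s>0\}. \tag{12}$$

### Step 2. Back-propagation applies $Q$

Let $\Pi$ be a microlocal cutoff with $\Pi\sim I$ near $\rho_1$. Take it smoothing outside a small conic neighborhood of $\rho_1$ that meets no direct ray. It too is fixed before $O_1$ and $V$.

Put $v=Q\Pi u$. By (8), $\operatorname{WF}(\Pi u)\subset W$ over $O_1$, and $\operatorname{WF}(u-\Pi u)$ misses $\Gamma$. The two properties of $Q$ therefore give, over $O_1$,
$$\operatorname{WF}(v)\subset W,\qquad \Box v\equiv0,\qquad N\gamma_1v\equiv F\gamma_1\Pi u\equiv F\gamma_1u .$$

The jump relation at the surface is
$$\Box(\theta(x_n)v)=\theta(x_n)\Box v-\gamma_1^*\gamma_1\partial_{x_n}v-\partial_{x_n}\gamma_1^*\gamma_1v .$$
Again the first term on the right has only conormal singularities. Apply the two relations (10) to the second and third terms respectively. Using (3), we obtain
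$$\Box\big(\theta(x_n)v+C_1\gamma_1^*\gamma_1v\big)\sim\gamma_1^*N\gamma_1v\sim\Box u_{\rm r}\quad\text{on }W\text{ over }O_1 .$$

The expression in parentheses is smooth for $x_n<0$. Also $u_{\rm r}\sim0$ on $W$ after the crossing, by (3), (H2) and (T2). By (T2), it follows that $u_{\rm r}\sim v\sim Qu$ on $W$ just before the crossing.

Strictly between the two crossings, $W$ meets neither $\Gamma$ nor the front. On that part of $W$ we thus have $\Box u_{\rm r}\sim0$ and $\Box Qu\sim Q\Box u\sim0$. By (T2),
$$u_{\rm r}\sim Qu\quad\text{on }W\text{ between the two crossings}. \tag{13}$$

### Step 3. Imaging reads off the initial value

By (12) and (13), $u_{\rm r}\sim Qw$ on $W$ over $O_0\cap\{s>0\}$. Over $O_0$, both distributions solve the wave equation modulo smooth functions. Both have wave front set in $W$ there, by Lemma 3(c) and Step 1. So (T2) gives $u_{\rm r}\equiv Qw$ on $O_0$.

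By (7) and (11), on $O_0\cap S_0$,
$$Rr\equiv\gamma_0HQw\equiv G\gamma_0w=GL^{-1}J^\sharp r=R_0r .$$
Elsewhere in $X$ both sides are smooth, by Lemma 3(c) and pseudolocality. This proves the local statement, and with it the theorem. ∎
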